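\documentstyle[preprint,aps,fleqn]{revtex}
\begin{document}
\draft

\title{Magnon Bottleneck and the Giant Nuclear Heat Capacity of GaAs
Quantum Wells near Landau Level Filling $\nu$=1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The giant heat capacity of GaAs quantum wells near $\nu$=1 is observable
because Skyrmions put the nuclei in thermal contact with the lattice.
We calculate this contact beyond the golden rule, to all orders in the
collective back-action of the nuclei. For any electronic susceptibility,
one wave vector carries a conductance of at most $0.77\,k_Bw$, where $w$
is the rms NMR linewidth. In a pinned Skyrme crystal this {\it removes the
Korringa relaxation attributed to the Goldstone mode}. We find the
remaining conductance in closed form within the spin-wave theory of the
Kosterlitz-Thouless phase. For a stiff crystal with classical magnons and
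a bounded NMR line, $1/T_1$ varies as $T^{5/2}$ and as the first power of
the hyperfine coupling. For representative parameters it is more than
$10^3$ times smaller than the golden-rule rate.
\end{abstract}

A calorimeter registers only those degrees of freedom that exchange heat
with it during the measurement. Bayot {\it et al.} \cite{Bayot96} found
that the heat capacity $C$ of GaAs quantum wells rises by up to five orders
of magnitude near $\nu$=1, and identified it as the Schottky heat capacity
of nuclei coupled to the lattice by Skyrmions. Later experiments showed that
the effect disappears at large Zeeman energy \cite{Melinte99}, and that a
sharp peak in $C(T)$ comes from the nuclei in the barriers \cite{Bayot97}.
The size of the Schottky term is fixed by nuclear constants. The information
about the two-dimensional electron system (2DES) lies in the thermal
conductance $G$ between nuclei and electrons, or equivalently in the
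relaxation rate $1/T_1=G/C$.

In this Letter we calculate $G$ including the back-action of the nuclei on
the 2DES. We derive a bound on the conductance per wave vector
[Eq.~(\ref{bound})] and the conductance of the Skyrme crystal
[Eqs.~(\ref{main})--(\ref{quantum})]. These results show that a propagating
Goldstone mode, the accepted source of the coupling in the crystal, is a
poor thermal link. They also turn the calorimetric data into a limit on the
wavelength of the fluctuations that carry the heat.

We set $\hbar=k_B=1$ and quote $C$ and $G$ per unit area of one well.
Consider one isotope, with spin $I$, areal density $n$ and Larmor frequency
$\omega_N\ll T$. Then $\langle I_z\rangle=I(I+1)\omega_N/3T$ and
$C=n\langle I_z\rangle\omega_N/T$. The spin-flip part of the hyperfine
interaction is
\begin{equation}
H_{hf}=-\frac12\sum_j\left[K_jI_j^-O({\bf r}_j)+{\rm h.c.}\right]
=-\lambda\sum_{\bf q}\left[b_{\bf q}^\dagger O_{\bf q}+{\rm h.c.}\right],
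\qquad \lambda^2=\frac12nK^2\langle I_z\rangle .
\label{hf}
\end{equation}
Here $O({\bf r})=A^{-1/2}\sum_{\bf q}O_{\bf q}e^{i{\bf q\cdot r}}$ is the
dimensionless, slowly varying part of the transverse electron spin, and $A$
is the area. The transverse Knight frequency $K_j$ contains the profile of
the well and the texture of each Skyrmion, and $K^2$ is the mean of
$|K_j|^2$. The operators
$b_{\bf q}=(2\lambda\sqrt A)^{-1}\sum_jK_j^*e^{-i{\bf q\cdot r}_j}I_j^+$
are sums over very many spins and behave as bosons.

Static Knight shifts, quadrupole splittings and dipolar forces give the NMR
line a shape $p(\omega)$, weighted with $|K_j|^2$ and normalized to one. Its
mean is $\omega_N$ and its variance is $w^2$. The susceptibility of
$b_{\bf q}$ is $F(\omega)=\int dx\,p(x)/(x-\omega-i0)$. That of $O_{\bf q}$,
in the absence of the nuclei, is $\chi(q,\omega)$.

We make the same physical assumptions as the golden rule. The nuclei and the
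2DES each respond linearly to the field of the other, the 2DES is held in
equilibrium with the lattice at $T$, and the nuclei have a single spin
temperature $T_N$. Counter-rotating terms and the other isotopes are off
resonance and give corrections of order $w/\omega_N\sim10^{-4}$, which we
drop. At each ${\bf q}$ and $\omega$,
\begin{equation}
b=b^0+\lambda FO,\qquad O=O^0+\lambda\chi b .
\end{equation}
The free fluctuations $b^0$ and $O^0$ are independent. Their spectra are
$2F''n_B(\omega/T_N)$ and $2\chi''n_B(\omega/T)$, where $n_B$ is the Bose
function and a double prime denotes the imaginary part. With
$\Sigma=\lambda^2\chi$, the solution is $b=(b^0+\lambda FO^0)/(1-\Sigma F)$
and $O=(O^0+\lambda\chi b^0)/(1-\Sigma F)$. By Eq.~(\ref{hf}), the nuclei
gain quanta at the rate $-2\lambda\,{\rm Im}\langle b^\dagger O\rangle$.
Inserting the solution and using $\omega\,\partial n_B/\partial T=1$, we get
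\begin{equation}
G=\int\frac{d^2q}{(2\pi)^2}\,g_q,\qquad
g_q=\int\frac{d\omega}{2\pi}\,{\cal T},\qquad
{\cal T}=\frac{4\Sigma''F''}{|1-\Sigma F|^2}.
\label{G}
\end{equation}
This has the form familiar from radiative heat transfer \cite{Polder}.
Replacing the denominator by one gives Moriya's golden-rule formula
\cite{Moriya}, $G_0=2\int d^2q\,\Sigma''(q,\omega_N)/(2\pi)^2$.

In a Skyrme crystal whose phonons are gapped by pinning, the soft variable
is the in-plane orientation $\varphi$ of the Skyrmions \cite{Cote97,Green00}.
To leading order in gradients,
\begin{equation}
O=e^{i\varphi},\qquad
H=\frac{\rho}{2}\int d^2r\left[\frac{\dot\varphi^2}{c^2}+(\nabla\varphi)^2\right].
\label{xy}
\end{equation}
Correlations decay with the exponent $\eta=T/2\pi\rho$, which reaches 1/4 at
the Kosterlitz-Thouless temperature $T_{KT}$. For $\eta\to0$ we have
$\chi^{-1}(q,\omega_N)=\rho(q^2-q_0^2-i0)$ with $q_0=\omega_N/c$. The golden
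rule then gives a Korringa law:
\begin{equation}
G_0=\frac12wq_*^2,\qquad \frac{G_0}{C}=\frac{K^2T}{4\rho\omega_N},
\qquad q_*^2\equiv\frac{\lambda^2}{\rho w}.
\label{golden}
\end{equation}
All of this rate comes from magnons with $q=q_0$. However, $|F|\sim1/w$
inside the line, so $|\Sigma F|\gtrsim1$ for every $q\lesssim q_*$. We
estimate below that $q_*\approx26\,q_0$ under the conditions of
Ref.~\cite{Bayot97}. The denominator of Eq.~(\ref{G}) therefore cannot be
dropped at the wave vectors that matter.

Earlier theories of the coupling omit this denominator. C\^ot\'e
{\it et al.} \cite{Cote97} obtained a Korringa law from one-magnon processes
and used it to explain the giant $C$ \cite{coefficient}. Green
\cite{Green00} evaluated the golden-rule integral in a $1/N$ expansion.
Measurements of $T_1$ have been discussed in these terms, with conflicting
temperature dependences \cite{NMR}. Back-action itself is known in other
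settings: the phonon bottleneck of paramagnetic salts \cite{VanVleck},
frequency pulling in ordered magnets \cite{deGennes}, and the protection of
polaritons against inhomogeneous broadening \cite{Houdre}. Closest to our
problem, Hama {\it et al.} \cite{Hama} mapped nuclei coupled to the Goldstone
mode of a $\nu$=2 bilayer onto a Dicke model, and fast collective relaxation
has been reported in that system \cite{Fauzi}. Collective modes, however,
hold a negligible share of $C$. Calorimetry depends on how fast all the other
nuclear degrees of freedom can pass heat to them.

We first show that the linewidth alone limits this rate. For every line shape
and every electronic susceptibility,
\begin{equation}
g_q\le\frac{4}{3\sqrt3}\,w\approx0.77\,w .
\label{bound}
\end{equation}
To prove this, define $M(\omega)$ by $1/F=\omega_N-\omega-M$, and let
$R=F/(1-\Sigma F)=(\omega_N-\omega-M-\Sigma)^{-1}$. Both functions are
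analytic in the upper half plane and have nonnegative imaginary parts there.
At large $\omega$, $M\simeq-w^2/\omega$ and $R\simeq-1/\omega$. Hence
\[
\int M''d\omega\le\pi w^2,\qquad \int R''d\omega\le\pi .
\]
On the real axis $M''=F''/|F|^2$, so ${\cal T}=4\Sigma''M''|R|^2$. Also
$R''=(\Sigma''+M'')|R|^2$ and $|R|\le1/(\Sigma''+M'')$. With
$t=M''/(\Sigma''+M'')$, these relations give
\[
{\cal T}\le4(1-t)\sqrt t\,\sqrt{R''M''}\le\frac{8}{3\sqrt3}\sqrt{R''M''} .
\]
The Cauchy-Schwarz inequality and the two sum rules now yield
Eq.~(\ref{bound}). It follows that all wave vectors below any $q_1$ together
conduct at most $wq_1^2/(3\sqrt3\,\pi)$, however strong the fluctuations are.

When $\Sigma$ is constant across the line, Eq.~(\ref{G}) becomes
\begin{equation}
g_q=2\Sigma''Z(\Sigma),\qquad
Z=\frac1\pi\int M''|R|^2d\omega\le\frac1\pi\int R''d\omega\le1 ,
\label{Z}
\end{equation}
so the golden rule is an upper limit. We call a line {\it bounded} if it
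occupies a finite interval on which $1/F$ is bounded, as for broadening by a
continuous range of Knight shifts. For such a line $R\simeq-1/\Sigma$ and
$Z\simeq w^2/|\Sigma|^2$ when $|\Sigma|\gg w$. Physically, the electrons have
pulled the collective mode out of the NMR line, and the other nuclei can no
longer exchange quanta with it.

The semicircular line is an explicit example. It has $F=e^{i\vartheta}/w$ at
$\omega=\omega_N-2w\cos\vartheta$. For $\Sigma''\ll|\Sigma|$,
\begin{equation}
Z=\frac2\pi\int_0^\pi\frac{\sin^2\vartheta\,d\vartheta}
{|1-(\Sigma/w)e^{i\vartheta}|^2}=\min\left(1,\frac{w^2}{|\Sigma|^2}\right).
\label{semi}
\end{equation}
The same line with $\Sigma(\omega)=w^2F(\omega)$ has ${\cal T}=1$ and
$g_q=2w/\pi\approx0.64\,w$. The constant in Eq.~(\ref{bound}) is thus close
to the best possible.

We can now solve the crystal for $q_*\gg q_0$. Since small wave vectors are
blocked, we need $\chi''$ at $q\gg q_0$, where it comes from processes with
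two or more magnons. For classical magnons these can all be summed.
Equation (\ref{xy}) gives
\[
\frac12\langle[\varphi({\bf r},t)-\varphi(0,0)]^2\rangle
=\eta\int\frac{dk}{k}\left[1-J_0(kr)\cos ckt\right],
\]
and hence the correlation function of Nelson and Fisher \cite{Nelson},
\begin{equation}
S(r,t)=\langle O({\bf r},t)O^\dagger(0,0)\rangle=\left\{
\begin{array}{ll}
(a/r)^\eta, & r>c|t|,\\
a^\eta\left(c|t|+\sqrt{c^2t^2-r^2}\right)^{-\eta},\quad & r<c|t|,
\end{array}\right.
\label{NF}
\end{equation}
where $a$ is a short-distance cutoff. Up to relative corrections of order
$q_0^2/q^2$, the fluctuation-dissipation theorem gives
${\rm Re}\,\chi=S(q,t=0)/T$ and $\chi''=\omega_NS(q,\omega=0)/2T$.

For the second of these we may subtract $S(0,t)$, which contributes only at
$q=0$. We put $c|t|=r\cosh u$ for $c|t|>r$. The terms that grow with $u$
cancel, leaving
\[
\int dt\,[S(r,t)-S(0,t)]
=\frac{2a^\eta r^{1-\eta}}{c}
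\left[1-\frac{1}{2(1-\eta)}-\frac{1}{2(1+\eta)}\right]
=-\frac{2\eta^2}{1-\eta^2}\,\frac{a^\eta r^{1-\eta}}{c}.
\]
The planar Fourier transform of $r^{-s}$ is $A_sq^{s-2}$, with
$A_s=2^{2-s}\pi\Gamma(1-s/2)/\Gamma(s/2)$. Therefore
\begin{equation}
\Sigma(q,\omega_N)=w\left(\frac{q_*}{q}\right)^{2-\eta}
\left(1+i\kappa_\eta\frac{q_0}{q}\right),\qquad
wq_*^{2-\eta}\equiv\frac{\lambda^2a^\eta A_\eta}{T},
\label{Sigma}
\end{equation}
\[
\kappa_\eta=-\frac{\eta^2A_{\eta-1}}{(1-\eta^2)A_\eta}
=\eta\,\frac{1-\eta}{1+\eta}\,
\frac{\Gamma(\frac{1-\eta}{2})\,\Gamma(1+\frac\eta2)}
{\Gamma(\frac{1+\eta}{2})\,\Gamma(1-\frac\eta2)} .
\]
For small $\eta$ we have $\kappa_\eta\simeq\eta$ and $A_\eta\simeq2\pi\eta$,
so $q_*$ reduces to its value in Eq.~(\ref{golden}).

Here $\Sigma$ varies on the frequency scale $cq\gg w$, so Eq.~(\ref{Z})
applies. Integrating over $x=q/q_*$, we obtain for any bounded line
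\begin{equation}
G=\frac{\kappa_\eta\Lambda}{\pi}\,w\,q_0\,q_*,\qquad
\Lambda=\int_0^\infty dx\,x^{\eta-2}Z(wx^{\eta-2}).
\label{main}
\end{equation}
The integral converges at both ends. For the semicircle,
$\Lambda=(1-\eta)^{-1}+(3-\eta)^{-1}$.

Equation (\ref{Sigma}) does not hold for $q\lesssim q_0$, but that region is
negligible. By Eq.~(\ref{NF}), $\Sigma$ equals $w(q_*/q_0)^{2-\eta}$ times a
function of $q/q_0$, and this function has no zero because $\chi''>0$. Thus
$R\simeq-1/\Sigma$, and the sum rule for $M''$ gives
$g_q\lesssim2w^2/\min|\Sigma|$, with the minimum taken over the line. The
region contributes at most of order $wq_0^2(q_0/q_*)^{2-\eta}$, although it
contains the magnon pole.

For comparison, the golden rule at the same $\eta$ is
$G_0=(\lambda^2\omega_N/T)\int dt\,e^{i\omega_Nt}S(0,t)$, with
$S(0,t)=(a/2c|t|)^\eta$. This gives
\begin{equation}
G_0=\frac{\Gamma(1-\eta)}{2\Gamma(1-\eta/2)^2}\,wq_*^{2-\eta}q_0^\eta,\qquad
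\frac{G}{G_0}=\frac{2\kappa_\eta\Lambda}{\pi}\,
\frac{\Gamma(1-\eta/2)^2}{\Gamma(1-\eta)}\left(\frac{q_0}{q_*}\right)^{1-\eta}.
\label{ratio}
\end{equation}
The golden rule therefore fails by a power of $q_0/q_*$ throughout the
ordered phase. For $\eta\to0$ we use $C=2\lambda^2\omega_N/K^2T$ and
$\lambda^2=\rho wq_*^2$ in Eq.~(\ref{main}), and find
\begin{equation}
\frac{1}{T_1}=\Lambda\,\frac{\eta^2K^2}{cq_*}
=\Lambda K\left(\frac{T}{2\pi\rho}\right)^2
\left[\frac{6\rho\,w\,T}{c^2\,nI(I+1)\,\omega_N}\right]^{1/2},
\label{law}
\end{equation}
with $\Lambda=4/3$ for the semicircle. The rate varies as $T^{5/2}$ and is
linear in $K$ at fixed $w$. Unlike a golden-rule rate, it also depends on the
number of nuclei.

At the lowest temperatures the magnons with $q\sim q_*$ are no longer
classical. To leading order in $1/\rho$, $\chi''$ at $q\gg q_0$ comes from the
term $-\varphi^2/2$ in $O$, which scatters a thermal magnon. The magnon
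spectrum is
$(\pi c/\rho k)[(n_B+1)\delta(\omega-ck)+n_B\delta(\omega+ck)]$. Half its
convolution with itself is
\[
S(q,\omega=0)=\frac{\pi c}{2\rho^2}\int\frac{d^2k}{(2\pi)^2}\,
\frac{n_B(n_B+1)}{k^2}\,\delta(k-|{\bf k-q}|)
=\frac{4\pi\eta^2}{cq^3}\,f\!\left(\frac{cq}{4T}\right),
\]
where we have put $k=(q/2)\cosh\mu$ and defined
$f(z)=z^2\int_0^\infty d\mu/\sinh^2(z\cosh\mu)$. The limit $f(0)=1$
independently confirms $\kappa_\eta\simeq\eta$. Equation (\ref{law}) then
holds at any $cq_*/T$, with
\begin{equation}
\Lambda=\int_0^\infty\frac{dx}{x^2}\,Z\!\left(\frac{w}{x^2}\right)
f\!\left(\frac{cq_*x}{4T}\right).
\label{quantum}
\end{equation}
Since $f\le1$, quantum statistics lower the rate further.

The loss of the Korringa term does not depend on the line being bounded. For
an arbitrary line, we use Eq.~(\ref{bound}) below a wave vector $q_1$ and
$Z\le1$ above it. For small $\eta$ this gives
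\begin{equation}
\frac{G}{G_0}\le\frac{2}{3\sqrt3\,\pi}\left(\frac{q_1}{q_*}\right)^2
+\frac{2\eta}{\pi}\,\frac{q_0}{q_1}\left[1+O(q_0^2/q_1^2)\right].
\label{anyline}
\end{equation}
At fixed $q_1/q_0$ both terms are proportional to $T$. Thus $1/T_1$ is at
most of order $T^2$ for every line shape.

We can check that the assumption of linear electronic response is consistent
with these results. With the nuclei present, the local spectral weight of
$\varphi$ is
$\int d^2q\,(2\pi)^{-2}\,{\rm Im}[\rho(q^2-q_0^2)-\lambda^2F]^{-1}\le1/4\rho$.
The variance of $\varphi$ within the NMR band is therefore at most of order
$\eta w/\omega_N$. Slow wandering of $\varphi$ is harmless: it cancels between
the two factors $e^{\pm i\varphi}$ in the response, whose memory time $1/cq$
is far shorter than $1/w$. The omitted processes need a second quantum from
the NMR band, and power counting puts them at $G_0\eta w/\omega_N$. This is
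small compared with Eq.~(\ref{main}) when $w/\omega_N\ll\Lambda q_0/q_*$.

Moderate damping of the mode does not restore the golden rule. Let
$\chi^{-1}=\rho q^2(1-i\epsilon_q)$ for $q\gg q_0$, with a small loss
$\epsilon_q$ of any origin. Equations (\ref{Z}) and (\ref{semi}) give
\begin{equation}
G=\frac{wq_*^2}{\pi}\int\frac{dq}{q}\,\epsilon_q\,
\min\left(1,\frac{q^4}{q_*^4}\right).
\label{loss}
\end{equation}
The relaxation rate thus measures dissipation at $q\gtrsim q_*$ rather than
the density of resonant magnons. Friction that gives the resonant magnons a
quality factor $Q$ has $\epsilon_q=q_0^2/Qq^2$, and adds
$(2/\pi Q)(q_0/q_*)^2$ to $G/G_0$. This is small even for $Q=1$.

The same formulas describe the approach to magnetic order from the
disordered side, where Ref.~\cite{Bayot96} anticipated a peak in the
coupling. As a model we take the relaxational form
$\chi^{-1}=\rho[q^2+(1-i\omega\tau)/\xi^2]$ with $\omega_N\tau\ll1$.
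Integrating $2\Sigma''Z$ over $q^2+\xi^{-2}$ for the semicircle gives
\begin{equation}
G=\frac{w\,\omega_N\tau}{2\pi\xi^2}\times\left\{
\begin{array}{ll}
(q_*\xi)^2, & q_*\xi\le1,\\
2-(q_*\xi)^{-2},\quad & q_*\xi\ge1 .
\end{array}\right.
\label{critical}
\end{equation}
The first line is the golden rule, which therefore remains valid in a
Skyrmion liquid with short-range correlations. Once $\xi$ exceeds $1/q_*$,
critical slowing down with $\tau\propto\xi^z$ and $z\le2$ raises $G$ by at
most a further factor of two. For $z=1$, $G$ has a maximum at
$\xi=\sqrt{3/2}/q_*$ and falls as the transition comes closer.

We now compare with the calorimetry. At $B=8.5$ T and $\nu=0.77$,
Ref.~\cite{Bayot97} reports an internal time constant of about 900 s below
30 mK and identifies it with $T_1$. For $^{71}$Ga in a 250 \AA\ well at
30 mK, we have $n=2.2\times10^{20}$ m$^{-2}$, $\omega_N=5.3$ mK,
$\langle I_z\rangle=0.22$ and $C=8.6\times10^{18}k_B$ m$^{-2}$. We take
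$w/2\pi=10$ kHz, the scale of the measured Knight shifts \cite{Barrett95}.
Equation (\ref{bound}) then shows that $G=C/T_1$ requires wave vectors out to
at least $1.6\ \mu$m$^{-1}$, that is, wavelengths of 4 $\mu$m or less. This
conclusion needs no model of $\chi$.

For the crystal we adopt representative, unfitted parameters. We take
$K/2\pi=7$ kHz and $\rho/c^2=3\times10^{14}$ K$^{-1}$m$^{-2}$; the latter is
about twice the Skyrmion density divided by the electron Zeeman energy. We
take $\rho=0.6$ K, which corresponds to the upper estimate $T_{KT}\approx1$ K
of Ref.~\cite{Cote97}. Then $\eta=0.008$, $q_0=0.12\ \mu$m$^{-1}$ and
$q_*=3.1\ \mu$m$^{-1}$. At fixed $\rho/c^2$, the ratio $q_*/q_0=26$ does not
depend on $\rho$.

With these values the golden rule gives $T_1\approx30$ s. Equation
(\ref{law}) with $\Lambda\le4/3$ gives $T_1\gtrsim10^5$ s. Equation
(\ref{anyline}) with $q_1=3q_0$ gives $T_1\gtrsim8\times10^3$ s for any line
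shape. A stiff, undamped Skyrme crystal therefore does not supply the
observed coupling.

Two possibilities remain. (1) The crystal is soft. Since
$1/T_1\propto\rho^{-2}$ at fixed $\rho/c^2$, Eq.~(\ref{law}) requires
$\rho\lesssim0.05$ K, or $T_{KT}\lesssim0.1$ K. This is compatible with
Green's suggestion \cite{Green00} that the anomaly near 40 mK is the magnetic
transition, although Eq.~(\ref{law}) would not give the reported
$T$-independent time constant. (2) The heat passes through dissipative
short-wavelength fluctuations, as in Eqs.~(\ref{loss}) and (\ref{critical}).
These could arise from disorder, from motion of the Skyrmions, or from
regions of liquid. Our calculation does not decide between the two. It also
does not explain why the barrier nuclei become coupled at the peak, which is
a question about spin diffusion along the growth axis.

In conclusion, the nuclear reservoir near $\nu$=1 is too large to be drained
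by a long-wavelength Goldstone mode, because each wave vector conducts at
most $0.77\,k_Bw$. In the Skyrme crystal the Korringa law is replaced by
Eqs.~(\ref{main})--(\ref{quantum}), and the giant heat capacity probes spin
dissipation on scales well below the resonant magnon wavelength.

\begin{thebibliography}{99}
\bibitem{coefficient} The Korringa coefficient of Ref.~\cite{Cote97}, unlike
that of Eq.~(\ref{golden}), is independent of $\omega_N$. Reference
\cite{Green00} traces it to a term in the spin operator with one more time
derivative. Both rates come from magnons with $q=q_0$, and Eq.~(\ref{bound})
holds whatever the matrix element.
\end{thebibliography}

\end{document}
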